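\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\oo{{\mathfrak o}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The equation $N_{K/k}(\Xi)=P(t)$ over almost all number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
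\setcounter{section}{-1}

\begin{abstract}
Let $X$ be a smooth proper model of the variety $N_{K/k}(\Xi)=P(t)$, where the number field $k$, the extension $K/k$ and the polynomial $P$ are fixed and arbitrary. We count extensions $F/k$ of degree $n$ by means of their defining polynomials, and prove unconditionally:
\begin{enumerate}[(i)]
\item the Brauer-Manin obstruction is the only obstruction to the Hasse principle for rational points on $X_F$, for a proportion of the fields $F$ which tends to $1$ as $n\to\infty$;
\item if there is no Brauer-Manin obstruction over $k$ and $n>2\deg P$, then $X(F)\neq\emptyset$ for $100\%$ of the fields $F$.
\end{enumerate}
Both statements come from a fibration theorem with no restriction on the number of singular fibres or on their splitting fields. It also applies to every conic bundle over the projective line.
\end{abstract}

\maketitle

\section{Introduction}

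Let $X$ be a smooth, proper, geometrically integral variety over a number field $k$. Its rational points lie in the set $X(\A_k)^{\Br}$ of adelic points orthogonal to $\Br(X)$. Colliot-Th\'el\`ene has conjectured that if $X$ is rationally connected, then $X(k)\neq\emptyset$ as soon as this set is not empty. One then says that the Brauer-Manin obstruction is the only obstruction to the Hasse principle. For a given $X$, the conjecture makes a prediction over every finite extension of $k$.

A basic test case is the equation
\begin{equation}\label{main}
N_{K/k}(\Xi)=P(t),
\end{equation}
where $K$ is a finite extension of $k$, or a finite product of such, and $P\in k[t]$ is not constant. The conjecture is known for instance when $[K:k]=2$ and $\deg P\leq 4$ (\cite{CTSS}). Over $\Q$ it is known when $\deg P=2$ (\cite{BH,DSW}), when $P$ is split (\cite{BM}), and when $K$ is cyclic and $P$ is a product of linear factors and one definite quadratic factor (\cite{AW}). Further cases are in \cite{HW,HWW}. For irreducible $P$ of large degree it is open even if $[K:k]=2$. Such polynomials have been approached in three ways.

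The first is to assume Schinzel's hypothesis (\cite{CTS,CTSSD}). This settles the case of cyclic $K/k$. Wei (\cite{Wei}) treated some abelian extensions for which the fibres fail the Hasse principle, and some non-Galois extensions of prime degree; see also \cite{HWW}. For general $K/k$ the conjecture is open even under Schinzel's hypothesis.

The second, which goes back to Salberger (\cite{Sal}), is to ask only for a zero-cycle of degree $1$. After \cite{CTSSD,Wei}, this problem was solved for all $K$ and $P$ by Harpaz and Wittenberg (\cite{HW}). Their proof yields points over certain extensions $k[x]/(G)$. The polynomial $G$ is constructed so that its values at the roots of $P$ are norms, up to fixed factors, and in general such polynomials have density zero.

The third is to let the variety vary. Skorobogatov and Sofos (\cite{SS}), Browning, Sofos and Ter\"av\"ainen (\cite{BST}) and Frei and Sofos (\cite{FS}) obtained Hasse principles for random norm equations and random conic bundles. These results do not apply to any given variety.

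{\it In this paper the variety is fixed and arbitrary, and we prove the conjecture for it over almost all ground fields.}

For $n\geq 2$, let $\mathcal P_n(H)$ be the set of polynomials $G\in\oo_k[x]$ of degree $\leq n$ whose coefficients have absolute value $\leq H$ in every complex embedding of $k$. As $H\to\infty$, a proportion tending to $1$ of them are irreducible of degree $n$, and define a field $F_G=k[x]/(G)$. For a property $\Pi$ of extensions of $k$, put
$$\delta_n(\Pi)=\limsup_{H\to\infty}
\frac{\#\{G\in\mathcal P_n(H):\ F_G\text{ is a field of degree }n\text{ with property }\Pi\}}{\#\mathcal P_n(H)}.$$
We say that \emph{almost all} extensions of degree $n$ have a property if $\delta_n$ vanishes on its negation.

\begin{thm}\label{A}
Let $X$ be a smooth proper model of (\ref{main}), with $k$, $K$ and $P$ arbitrary.
\begin{enumerate}[(a)]
\item We have
$\lim_{n\to\infty}\delta_n\big(X_F(\A_F)^{\Br}\neq\emptyset\text{ and }X(F)=\emptyset\big)=0$.
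\item If $X(\A_k)^{\Br}\neq\emptyset$ and $n>2\deg P$, then $X(F)\neq\emptyset$ for almost all extensions $F/k$ of degree $n$.
\end{enumerate}
\end{thm}

This is a special case of the following fibration theorem.

\begin{thm}\label{B}
Let $X$ be a smooth, proper, geometrically integral $k$-variety, and $f:X\to\P^1_k$ a morphism with rationally connected geometric generic fibre. Let $U\subset\P^1_k$ be a dense open set over which $f$ is smooth and whose complement contains a rational point. Let $r$ be the degree of this complement. Call a finite extension $F/k$ \emph{good} if $X_t(\A_F)^{\Br}\neq\emptyset$ for some $t\in U(F)$.
\begin{enumerate}[(a)]
\item Suppose that $X(\A_k)\neq\emptyset$, or that the generic fibre of $f$ is birational to a Severi-Brauer variety or to a torsor under a torus defined over $k$. Then
$$\lim_{n\to\infty}\delta_n\big(X_F(\A_F)^{\Br}\neq\emptyset\text{ and }F\text{ is not good}\big)=0.$$
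\item If $X(\A_k)^{\Br}\neq\emptyset$ and $n\geq 2r-1$, then almost all extensions of degree $n$ are good.
\end{enumerate}
\end{thm}

In particular Theorem \ref{A}(a) also holds for every conic bundle over $\P^1_k$. Part (b) comes with an approximation property, and it extends to families of homogeneous spaces over $\P^d_k$ (Corollaries \ref{approx} and \ref{higher}).

These results do not prove the conjecture over any one prescribed field. Nor do they give weak approximation over $F$, since the approximation data are fixed before $F$ is chosen.

Let us describe the proof. We seek $t$ of the form $\psi(\theta-j)$, where $\theta$ is a root of $G$, $\psi$ is a rational function of degree $m$ with $2mr\leq n+1$, and $j\in\Q$. By the method of \cite{HW}, recalled in Section 1, it suffices that the values of $G(x+j)$ at the points of $\psi^{-1}(\P^1\setminus U)$ be divisible only by primes which split in a fixed field. These values are linear in $G$, and for two different $j$ they are nearly independent. In Section 2 we deduce that a suitable $j$ exists for most $G$. The idea of a second moment over the coefficients of a polynomial is taken from \cite{SS}, and that of counting norms instead of primes from \cite{BST}. In Section 3 we combine this with Harari's formal lemma and prove Theorem \ref{B}(b).

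For (a) there is a further difficulty. To reach an arbitrary local point over $F$ one needs a function $\psi$ of degree comparable to $n$, which is too large. In Section 4 we show that for most $G$, functions of degree $o(n)$ already realize all the values of the Brauer-Manin pairing.

\section{Some recollections on fibrations, and some complements}

We keep the notation of Theorem \ref{B} and put $X^0=f^{-1}(U)$. The dual $\mathrm{Hom}(-,\Q/\Z)$ of a finite group is denoted by $^\vee$. If $F$ is an \'etale algebra over a completion $k_v$ and $c\in\Br(F)$, then $\inv c$ is the sum of the invariants of $c$ over the factors of $F$. It is preserved by corestriction. We use \cite{CTSk} as a general reference on Brauer groups.

\begin{lem}\label{spec}
There are a finite subgroup $\cB\subset\Br(X^0)$, a dense open set $U'\subset U$ and a connected Galois \'etale cover $U''\to U'$ with the following property. If the fibre of $U''$ over a closed point $t\in U'$ is connected, then $\cB$ generates $\Br(X_t)$ modulo $\Br(k(t))$.
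\end{lem}
\begin{proof}
The generic fibre is rationally connected, so its Brauer group is finite modulo $\Br(k(\P^1))$. The fibres over $U$ are geometrically simply connected. Hence the residue of any class along such a fibre comes from the base. As $\P^1\setminus U$ has a rational point, Faddeev's exact sequence allows us to cancel all these residues by an element of $\Br(k(\P^1))$. So some finite subgroup $\cB\subset\Br(X^0)$ generates the Brauer group of the generic fibre modulo $\Br(k(\P^1))$. By Harari's specialization theorem, in the form \cite[Proposition 4.1]{HW}, it then generates $\Br(X_t)$ modulo constants for all closed points $t$ of a Hilbert subset of $U$.
\end{proof}

By Hilbert's irreducibility theorem we may choose coordinates $t=\lambda/\mu$ on $\P^1$ so that $\infty\in U'$ and the fibre of $U''$ over $\infty$ is the spectrum of a field $k'$. Let $\alpha_i$ be the closed points of $\P^1\setminus U$, and $k_i=k(\alpha_i)$.

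By \cite{GHS}, $f$ has a section over $\bar k$, so the smooth locus of the fibre over $\alpha_i$ is not empty. Let $Y_i$ be one of its connected components. The residues of $\cB$ along $Y_i$ are killed by a connected finite \'etale cover $Y_i'\to Y_i$. We fix a finite Galois extension $L/k$, of degree $N$, containing the algebraic closure of $k$ in each $k(Y_i')$. In particular $k_i\subset L$. A finite place of $k$ is called \emph{split} if it splits completely in $L$.

Let $\widetilde X$ be the variety of triples $(\xi,\lambda,\mu)\in X^0\times(\A^2\setminus 0)$ with $f(\xi)=(\lambda:\mu)$. Put
$$\cA=\cB\oplus\bigoplus_i\Gal(L/k_i)^\vee.$$
An element $\gamma=(\beta,(\chi_i))$ of $\cA$ defines the class
$\beta+\sum_i\Cor_{k_i/k}(\chi_i,\lambda-\alpha_i\mu)$ in $\Br(\widetilde X)$, which we also denote by $\gamma$. With $\chi_\gamma=\sum_i\Cor_{k_i/k}\chi_i$, we have $N\chi_\gamma=0$ and
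\begin{equation}\label{scale}
\gamma(\xi,u\lambda,u\mu)=\gamma(\xi,\lambda,\mu)+(\chi_\gamma,u).
\end{equation}
The variety $\widetilde X$ is open in the projectivization of a rank two vector bundle on $X$, so its unramified Brauer group is $\Br(X)$. Let $\cA_{nr}\subset\cA$ be the inverse image of $\Br(X)$, and let $\cB_0\subset\Br(X)$ be the image of $\cA_{nr}$. Taking $u$ to be an indeterminate in (\ref{scale}) shows that $\chi_\gamma=0$ for $\gamma\in\cA_{nr}$.

A point $\tilde\xi\in\widetilde X(k_v)$ defines an element $\ev(\tilde\xi):\gamma\mapsto\inv\gamma(\tilde\xi)$ of $\cA^\vee$. Let $\Sigma$ be the set of elements which arise in this way for infinitely many $v$. The next statement is a form of Harari's formal lemma.

\begin{lem}\label{formal}
The subgroup generated by $\Sigma$ contains the annihilator of $\cA_{nr}$.
\end{lem}
\begin{proof}
A ramified Brauer class takes a nonzero value on a $k_v$-point for infinitely many $v$ (\cite[Th\'eor\`eme 2.1.1]{Ha}). As $\cA^\vee$ is finite, the annihilator of $\Sigma$ is therefore contained in $\cA_{nr}$. Now dualize.
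\end{proof}

\begin{lem}\label{goodplaces}
There is a finite set of places $S_0$, containing the archimedean ones, such that for $v\notin S_0$ and for every finite field extension $F/k_v$:
\begin{enumerate}[(i)]
\item $L$ is unramified at $v$, the $\alpha_i$ are integral at $v$, and $\cB_0$ vanishes on $X(F)$;
\item if $t\in U(F)$, and if either $v$ is split or the reduction of $t$ differs from those of all conjugates of the $\alpha_i$, then $X_t(F)$ contains a point at which $\cB$ vanishes.
\end{enumerate}
\end{lem}
\begin{proof}
We argue as in \cite{HW}. Spread out $X$, $f$, the covers $Y_i'\to Y_i$ and the groups $\cB$, $\cB_0$ over the ring of $S_0$-integers. We may assume that $\#\cB$ is invertible there and that the closure of $\P^1\setminus U$ is \'etale. Then (i) holds for large $S_0$, because $X$ is proper and $\Br(\oo_F)=0$.

For (ii), we enlarge $S_0$ so that the Lang-Weil estimates apply below. If $t$ reduces into $U$, the fibre over its reduction is smooth and geometrically integral, so it has a point over the residue field of $F$. This lifts to an integral point of $X^0$ over $t$, where $\cB$ vanishes.

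Otherwise $v$ is split and $t$ reduces to a point of the closure of some $\alpha_i$. By the choice of $L$, the fibre of $Y_i'$ over that point is a disjoint union of geometrically integral varieties. So it has a point over the residue field of $F$. Its image $y$ in $Y_i$ is a smooth point of $f$, and lifts to a point $\xi\in X_t(F)$. For $\beta\in\cB$, the residue of $\beta(\xi)$ is a multiple of the value at $y$ of the residue of $\beta$ along $Y_i$ (\cite[Corollaire 2.4.3]{Ha}). This value is zero since $y$ lifts to $Y_i'$.
\end{proof}

We fix such a set $S_0$; any larger finite set would do. For $v\notin S_0$ we choose $\xi_\infty\in X_\infty(k_v)$ at which $\cB$ vanishes. Then $\ev(\xi_\infty,1,0)=0$.

Let $G\in k_v[x]$ be separable, let $F_G=k_v[x]/(G)$, and let $\theta$ be the class of $x$. A \emph{datum of degree $\leq m$} for $G$ is a triple $(A,B,\xi)$, where $A,B\in k_v[x]$ have degree $\leq m$ and $(\xi,A(\theta),B(\theta))\in\widetilde X(F_G)$. Suppose that $G$ has degree $n$ and leading coefficient $a$. The resultant of $G$ and $A-\alpha_iB$, viewed as binary forms of degrees $n$ and $m$, is
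$$R_i=a^m\,N_{F_G\otimes k_i/k_v\otimes k_i}\big(A(\theta)-\alpha_iB(\theta)\big)\in(k_v\otimes k_i)^\times.$$
The \emph{invariant} of the datum is the element $I\in\cA^\vee$ given by
\begin{equation}\label{defI}
I(\gamma)=\inv\beta(\xi)+\sum_i\inv(\chi_i,R_i)
=\inv\gamma\big(\xi,A(\theta),B(\theta)\big)+\inv(\chi_\gamma,a^m).
\end{equation}
The second equality is the projection formula. Thus the restriction of $I$ to $\cA_{nr}$ is the evaluation of $\cB_0$ at $\xi$.

\begin{lem}\label{data}
Let $G\in k_v[x]$ be separable of degree $n$, and let $m\geq 1$.
\begin{enumerate}[(i)]
\item Let $(A,B,\xi)$ be a datum for $G$. If $(G',A',B')$ is close enough to $(G,A,B)$, with the same bounds on degrees, then $F_{G'}\simeq F_G$ and there is a datum $(A',B',\xi')$ for $G'$ with the same invariant and with $\xi'$ close to $\xi$.
\item If $v\notin S_0$ and $G$ has a root in $k_v$, then for every $\tilde\xi\in\widetilde X(k_v)$ there is a datum for $G$ with invariant $\ev(\tilde\xi)$.
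\end{enumerate}
\end{lem}
\begin{proof}
(i) The polynomial $G'$ has a root in $F_G$ close to $\theta$, and this root generates $F_G$. As $X^0\to U$ is smooth, the implicit function theorem gives $\xi'$. Finally (\ref{defI}) is locally constant.

(ii) Write $\tilde\xi=(\xi,\lambda,\mu)$ and $G=(x-\theta_0)G_1$. Let $\theta_1$ be the class of $x$ in $F_{G_1}$. Put
$$u=\big(a^mN_{F_{G_1}/k_v}(\theta_1-\theta_0)\big)^{-1},\qquad
A=u\lambda+s^N(x-\theta_0),\qquad B=u\mu,$$
with $s\in k_v$ large. Over $\theta_0$ we take the point $\xi$. The pair $(A(\theta_1),B(\theta_1))$ is $s^N(\theta_1-\theta_0)$ times a pair close to $(1,0)$, so over $\theta_1$ we can take a point close to $\xi_\infty$. By (\ref{scale}), (\ref{defI}) and the choice of $u$, the invariant is $\ev(\tilde\xi)$.
\end{proof}

\section{Split values of random polynomials}

Let $V$ be the space of polynomials of degree $\leq n$. Let $S$ be a finite set of places containing the archimedean ones, and $\oo_S$ the ring of $S$-integers. We write $k_S=\prod_{v\in S}k_v$ and $V_S=V(k_S)$, and similarly for other $k$-vector spaces. We denote by $\iota_H$ the diagonal embedding followed by division of the archimedean components by $H$. A \emph{test function} is a nonnegative function with compact support, smooth in the archimedean variables and locally constant in the others.

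Let $Q\in k[x]$ be monic and separable, with $2\deg Q\leq n+1$. Write $E=k[x]/(Q)=\prod E_i$, with the $E_i$ fields, and let $\omega\in E$ be the class of $x$. Let $M_i$ be a compositum of $E_i$ and $L$. Its degree $d_i$ over $E_i$ divides $N$. Let $M=\prod M_i$ and let $\Nm:M\to E$ be the norm.

Let $z\geq 2$. In this section $S$ consists of all places above a finite set of places of $\Q$, which contains $\infty$ and the primes $p\leq z$. We assume that outside $S$ the field $L$ is unramified and $Q$ is integral with separable reduction. For an $S$-unit $b$ of $E$, consider the open set
$$\cV_b=\{G\in V_S:\ G(\omega)\in b\Nm(M_S^\times)\}.$$

\begin{prop}\label{analytic}
Let $\Psi\neq0$ be a test function supported in $\cV_b$, and let $\mathcal J$ be a neighbourhood of $0$ in $k_S$. Call $G\in V(\oo_S)$ \emph{suitable} if there is $j\in\Q\cap\mathcal J$ such that, at every non-split place $v\notin S$, the number $j$ is integral and $G(\omega+j)$ is a unit. Then
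$$\limsup_{H\to\infty}\ \frac{\sum_{G\text{ not suitable}}\Psi(\iota_HG)}{\sum_{G\in V(\oo_S)}\Psi(\iota_HG)}\leq\frac Cz,$$
where $C$ depends only on $k$, $n$ and $N$.
\end{prop}
\begin{proof}
The letter $C$ denotes various constants depending only on $k,n,N$. Implied constants may depend on all the data of the statement. We write $\E$ for the average over $G\in V(\oo_S)$ with weights $\Psi(\iota_HG)$, and only consider $G$ of nonzero weight. Put $e=[E:\Q]$.

\smallskip
\emph{Step 1. The translates and the counting function.}
Fix a prime $p_0$, not below $S$, which splits completely in every $M_i$. Let $T$ be a power of $p_0^N$ with
$$\log T\sim\log H/\sqrt{\log\log H},$$
and let $Y=HT^n$. Every fixed power of $T$ is $H^{o(1)}$. Put
$$j_h=Dh/T,\qquad y_h=y_h(G)=T^nG(\omega+j_h)\qquad(1\leq h\leq J=\lfloor\tau T\rfloor).$$
Here $D$ is a positive integer which is an $S$-unit, and $\tau>0$. We fix them so that the $j_h$ are small enough in $k_S$ to ensure three things: the $j_h$ lie in $\mathcal J$; the polynomials $Q(x-j_h)$ are pairwise coprime; and the points $\iota_Yy_h$ lie in a compact set $\mathcal K\subset b\Nm(M_S^\times)$ independent of $H$. For the last point, note that $T$ is the $N$-th power of a unit at the finite places of $S$. The $y_h$ are integral outside $S$.

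We normalize the Haar measures on the ad\`eles of $E$ and $M$ so that $E$ and $M$ have covolume $1$, and the integers at each finite place have volume $1$. The map $b\Nm:M_S^\times\to E_S^\times$ is a submersion whose image contains $\mathcal K$. So there is a test function $\phi_S$ on $M_S^\times$ such that the image of the measure $\phi_S(\zeta)\,d\zeta$ has density $1$ on a neighbourhood of $\mathcal K$.

For $v\notin S$ we define a function $\phi_v$ of integral $1$ on the integers of $M_v$, and let $\rho_v$ be the density of the image of $\phi_v(\zeta)\,d\zeta$ under $b\Nm$. If $v\mid p_0$, the norm multiplies together the coordinates in each of several blocks. We take $\phi_v$ proportional to the characteristic function of the integers whose coordinates, except the first of each block, are units. Then $\rho_v=1$ on the integers of $E_v$.

If $v\nmid p_0$, let $\phi_v$ be the characteristic function of the integers. Then
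\begin{equation}\label{L2}
\int\rho_v^2\leq 1+C/p,\qquad\text{where } v\mid p.
\end{equation}
Indeed, $\rho_v$ is a product over the places of $E$ above $v$. Consider one of them, with residue field of order $q$. The norm is surjective on units, so the factor depends only on the valuation $a$. The norm has valuation $a$ with probability at most $(a+1)^Nq^{-a}$. So the factor is at most $(a+1)^N/(1-q^{-1})$, and (\ref{L2}) follows.

For $\zeta\in M$, let $\iota\zeta\in M_S$ be obtained by dividing the archimedean components in $M_i$ by $Y^{1/d_i}$. Put
$$\phi(\zeta)=\phi_S(\iota\zeta)\prod_{v\notin S}\phi_v(\zeta),\qquad
W(y)=\sum_{\zeta\in M,\ b\Nm\zeta=y}\phi(\zeta).$$
The support of $W$ and all the $y_h$ lie in a lattice $\Lambda=c^{-1}\oo_E$, where $c$ is a fixed integer which is an $S$-unit. Since $\phi_S$ has compact support in $M_S^\times$, each fractional ideal has $O(1)$ generators with $\phi(\zeta)\neq0$. The divisor bound therefore gives
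\begin{equation}\label{sup}
W(y)\leq\exp\big(O(\log H/\log\log H)\big)=T^{o(1)}.
\end{equation}

\smallskip
\emph{Step 2. Averages of $W$ over progressions.}
Put $\eta=1/(N(e+2))$ and $\Delta=H^{1-\eta}$. We call a quantity \emph{negligible} if it is $O(H^{-\eta+o(1)})$. Fix a nonzero test function $\kappa$ on $E\otimes\mathbb R$. For a positive integer $q=T^{O(1)}$, put
$$W_q(y)=\sum_{u\in\Lambda}\kappa(u/\Delta)W(y+qu)\Big/\sum_{u\in\Lambda}\kappa(u/\Delta).$$
Let $\rho_{v,q}(y)$ be the mean of $\rho_v$ on the class of $y$ modulo $q$. It equals $1$ if $v\nmid q$ or $v\mid p_0$, and the product over $v\notin S$ is at most $q^e$. We claim that if $q$ is a multiple of a suitable fixed integer $q_0$, then
\begin{equation}\label{smooth}
W_q(y_h)=\prod_{v\notin S}\rho_{v,q}(y_h)+\text{negligible}.
\end{equation}

The numerator of $W_q(y)$ is the sum over $\zeta\in M$ of the adelic function
$$\phi(\zeta)\,\kappa\Big(\frac{b\Nm\zeta-y}{q\Delta}\Big)\,
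\mathbf 1\big(b\Nm\zeta\in y+q\widehat\Lambda\big).$$
This function is invariant under $q_1q\widehat\oo_M$ for a fixed integer $q_1$. It is supported in a box of volume $O(Y^e)$, and its Lipschitz constant in the archimedean variables is $O(Y^{1-1/N}/\Delta)$. The subgroup $M$ has a fundamental domain which is the product of $q_1q\widehat\oo_M$ and a set of diameter $O(q)$. So replacing the sum by the integral costs $O(qY^{e+1-1/N}/\Delta)$. The denominator has order $\Delta^e$, so the resulting error in $W_q(y)$ is negligible.

We now push the integral forward by $b\Nm$. The archimedean scalings on $M$ and on $E$ have the same Jacobian $Y^e$. For $y=y_h$, the range of integration at the places of $S$ lies, after scaling, in the neighbourhood of $\mathcal K$ where the density is $1$. This is because $q_0\mid q$ and $q\Delta/Y\to0$. So the integral is $\prod_{v\notin S}\rho_{v,q}(y_h)$ times the integral which approximates the denominator. This proves (\ref{smooth}).

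\smallskip
\emph{Step 3. The first two moments.}
Let $h\neq h'$. Since $2\deg Q\leq n+1$, the Chinese remainder theorem shows that the linear map $(y_h,y_{h'}):V(k)\to E^2$ is surjective. Its matrix over $\Q$ has height $T^{O(1)}$. By Cramer's rule there are an integer $q=T^{O(1)}$ and a homomorphism $\sigma:\Lambda^2\to V(\oo_k)$ of norm $T^{O(1)}$ such that $(y_h,y_{h'})\circ\sigma$ is multiplication by $q$. After multiplying both by a fixed integer, we may assume that $q_0\mid q$ and that translation by the image of $\sigma$ does not affect $\Psi$ at the finite places.

In the sum defining $\E\,W(y_h)W(y_{h'})$, replace $G$ by $G+\sigma(u,u')$, and average with weights $\kappa(u/\Delta)\kappa(u'/\Delta)$. The change in $\Psi(\iota_HG)$ is negligible. By (\ref{sup}) we may thus replace $W$ by $W_q$. We then apply (\ref{smooth}), and count the $G$ in each class modulo $q$. This gives
$$\E\,W(y_h)W(y_{h'})=\prod_{v\notin S}\int_{V(\oo_v)}\rho_{v,q}(y_h)\rho_{v,q}(y_{h'})\,dG+\text{negligible}.$$
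The factors with $v\mid p_0$ are $1$. For the other $v\notin S$, each $y_h$ maps $V(\oo_v)$ onto the ring of integers $\oo_v[\omega]$ of $E_v$. In particular, the same argument with a single index gives
\begin{equation}\label{first}
\E\,W(y_h)=1+\text{negligible}.
\end{equation}

Let $\mathcal R(u)=N_{k/\Q}\Res(Q(x),Q(x+u))$. Up to sign it is a monic polynomial, integral outside $S$, of degree at most $C$. Let $v\mid p$ with $v\notin S$ and $p\neq p_0$. If $p\nmid\mathcal R(j_h-j_{h'})$, then $(y_h,y_{h'})$ maps $V(\oo_v)$ onto $\oo_v[\omega]^2$, and the factor at $v$ is $1$. In any case this factor is at most $1+C/p$, by (\ref{L2}) and the Cauchy-Schwarz inequality. Hence
$$\E\,W(y_h)W(y_{h'})\leq\prod_{p\mid\mathcal R(j_h-j_{h'})}(1+C/p)+o(1),$$
where $p$ runs over primes different from $p_0$ and not below $S$.

The rational number $\mathcal R(j_h-j_{h'})$ is nonzero of height $T^{O(1)}$, so it has $O(\log T/\log\log T)$ prime factors. Those with $p>\frac14\log J$ contribute a factor $1+o(1)$. The contribution of the others is a periodic function of $h-h'$, with period at most $J^{1/2}$. Each $p$ occurs for at most $C$ classes modulo $p$, so the mean of this function is at most $\prod_{p>z}(1+C/p^2)$.

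Put $Z(G)=J^{-1}\sum_hW(y_h)$. The terms $h=h'$ contribute $o(1)$ to $\E Z^2$, by (\ref{sup}). Together with (\ref{first}) we obtain
\begin{equation}\label{variance}
\E(Z-1)^2\leq C/z+o(1).
\end{equation}

\smallskip
\emph{Step 4. Non-split primes.}
Let $\mathfrak P$ be a prime of some $M_i$ above a non-split place $v\notin S$, and let $p$ be its residue characteristic. As $M_i\supset L$, we have $N\mathfrak P\geq p^2$. Let $W_{\mathfrak P}$ be the part of $W$ coming from those $\zeta$ which are divisible by $\mathfrak P$.

If $p\leq T^{ne+1}$, the proof of (\ref{first}), with $q$ chosen divisible by $p$, gives uniformly
$$\E\,W_{\mathfrak P}(y_h)=1/N\mathfrak P+\text{negligible}.$$
For larger $p$ we count trivially. Distinct elements of $\mathfrak P$ are at distance $\gg(N\mathfrak P)^{1/[M_i:\Q]}$, and the components of our $\zeta$ are nonzero. So $O(Y^e/N\mathfrak P)$ elements $\zeta$ occur. Each fibre of $y_h$ lies in a real affine subspace of codimension $e$, and so carries a proportion $O(H^{-e})$ of the weight. Thus $\E\,W_{\mathfrak P}(y_h)\ll T^{ne}/p^2$.

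Put $Z'=J^{-1}\sum_h\sum_{\mathfrak P}W_{\mathfrak P}(y_h)$. The two estimates give $\E Z'\leq C/z+o(1)$. If $G$ is not suitable, every $\zeta$ counted by $Z(G)$ is divisible by some $\mathfrak P$, so $Z(G)\leq Z'(G)$. Then $Z(G)\leq\frac12$ or $Z'(G)\geq\frac12$. We conclude by (\ref{variance}) and the inequalities of Chebyshev and Markov.
\end{proof}

\section{Rational points without Schinzel's hypothesis}

For each place $v$, let $\Omega_v\subset V(k_v)$ be the set of polynomials whose coefficients have absolute value $\leq1$. Let $\mu_v$ be the Haar measure of $V(k_v)$, restricted to $\Omega_v$ and normalized to have mass $1$. We write $\Omega_S$ and $\mu_S$ for the products over $v\in S$. The sets $\iota_H\mathcal P_n(H)$ become equidistributed in the compact space $\prod_v\Omega_v$.

Let $\cE\subset V(\oo_k)$ be a set of irreducible polynomials of degree $n$. Give mass $1/\#\mathcal P_n(H)$ to each point $\iota_HG$ with $G\in\cE\cap\mathcal P_n(H)$. Along a suitable sequence $H\to\infty$, these measures converge weakly to a measure $\nu$ whose total mass is the upper density of $\cE$. We call $\nu$ a \emph{limit measure} of $\cE$. Its projection $\nu_S$ to $\Omega_S$ satisfies $\nu_S\leq\mu_S$.

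For $v\in S_0$, let $\cU_v$ be a Galois-stable open subset of $X^0(\bar k_v)$. A point with values in an \'etale $k_v$-algebra is said to lie in $\cU_v$ if all its geometric points do.

\begin{thm}\label{fibration}
Let $m\geq1$ with $2mr\leq n+1$. Let $\cG\subset\Omega_{S_0}$ be the open set of families $(G_v)$, separable of degree $n$, which have data $(A_v,B_v,\xi_v)$ of degree $\leq m$ with $\xi_v$ in $\cU_v$ and
$$\sum_{v\in S_0}\inv\beta(\xi_v)=0\quad\text{for all }\beta\in\cB_0.$$
Suppose that for $G\in\cE$ and $F=F_G$, no fibre $X_t$ with $t\in U(F)$ has a point of $X_t(\A_F)^{\Br}$ lying in $\cU_v$ for all $v\in S_0$. Then every limit measure $\nu$ of $\cE$ satisfies $\nu_{S_0}(\cG)=0$.
\end{thm}
\begin{proof}
\emph{Step 1. Auxiliary places.}
At a finite place $v$, a random $G_v\in\Omega_v$ has a root in $k_v$ with probability at least $1/8$. Indeed, the number of simple roots of its reduction in the residue field has mean at least $1/2$ and second moment at most $2$.

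Fix $\varepsilon>0$. For each $\sigma\in\Sigma$, choose a finite set of places $v$ at which $\sigma\in\ev(\widetilde X(k_v))$. For each conjugacy class of $\Gal(k'/k)$, choose a finite set of places unramified in $k'$ with Frobenius in that class. We take these sets disjoint from each other and from $S_0$. We take them so large that, with probability at least $1-\varepsilon$, each contains $\#\cA$ places at which $G_v$ has a root.

Let $z>n^2$. Let $S_1$ be the union of these sets, of $S_0$, and of the places above the primes $p\leq z$. Consider a point $(G_v)$ of the interior of $\Omega_{S_1}$ which projects into $\cG$, whose components are separable of degree $n$, and which has the roots just described. We shall prove that
\begin{equation}\label{claim}
\nu_{S_1}\leq(C/z)\,\mu_{S_1}\quad\text{on a neighbourhood of }(G_v),
\end{equation}
with $C$ depending only on $k,n,N$. This gives $\nu_{S_0}(\cG)\leq\varepsilon+C/z$, and hence the theorem.

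\smallskip
\emph{Step 2. Local data.}
At $v\in S_0$ we take the given data. We set aside the places attached to elements of $\Sigma$ at which $G_v$ has a root. At all other places of $S_1$ we take the datum $(1,0,\xi_\infty)$.

The sum of the invariants of these data vanishes on $\cA_{nr}$. By Lemma \ref{formal}, its negative is $\sum_{\sigma\in\Sigma}n_\sigma\sigma$ with $0\leq n_\sigma<\#\cA$. Using Lemma \ref{data}(ii), we choose data with invariant $\sigma$ at $n_\sigma$ of the places set aside for $\sigma$, and with invariant $0$ at the rest. The family $(G_v,A_v,B_v)_{v\in S_1}$ then has the first two of the following properties.
\begin{enumerate}[(1)]
\item It extends to data whose invariants have sum $0$, with $\xi_v$ in $\cU_v$ for $v\in S_0$.
\item For each conjugacy class of $\Gal(U''/U')$, some $G_v$ has a root $\theta_0\in k_v$ such that $(A_v(\theta_0):B_v(\theta_0))\in U'(k_v)$, and the fibre of $U''$ there is unramified with Frobenius in that class.
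\item For some $v$, the element $B_v(\theta)$ is invertible and $A_v(\theta)/B_v(\theta)$ generates $F_{G_v}$.
\end{enumerate}
All three conditions are open, by Lemma \ref{data}(i) and Krasner's lemma. Condition (3) holds on a Zariski open set of pairs $(A_v,B_v)$ containing $(x,1)$. So a small perturbation achieves it as well.

\smallskip
\emph{Step 3. A global rational function.}
Choose two split places $v_0,v_1\notin S_1$. In the affine space of pairs $(A,B)$ of degree $\leq m$, the locus where some $A-\alpha_iB$ vanishes identically has codimension $m+1\geq2$. Its complement satisfies strong approximation off $v_0$ (\cite[Lemma 1.8]{HW}), and it has the integral point $(1,0)$. So we can find $A,B\in k[x]$ of degree $\leq m$ with the following properties.
\begin{itemize}
\item The pair $(A,B)$ is so close to $(A_v,B_v)$ for $v\in S_1$ that (1)--(3) hold for $(G_v',A,B)$ whenever $(G_v')$ lies in a certain open neighbourhood $\cV_1\subset\Omega_{S_1}$ of $(G_v)$.
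\item At $v_1$, the pair is close to an Eisenstein polynomial of degree $m$ and a small nonzero constant. Hence $A$ and $B$ are coprime, and each $A-\alpha_iB$ is irreducible of degree $m$ over $L$.
\item Outside $S_1\cup\{v_0,v_1\}$, the polynomials $A$ and $B$ are integral and the $A-\alpha_iB$ are primitive.
\end{itemize}
Let $Q$ be the monic polynomial proportional to $\prod_iN_{k_i/k}(A-\alpha_iB)$. It is separable of degree $mr$. In the notation of Section 2, we have $E_i=k_i[x]/(A-\alpha_iB)$, and we take $M_i=E_i\otimes_{k_i}L$. Thus $\Gal(M_i/E_i)=\Gal(L/k_i)$. If $c_i$ is the leading coefficient of $A-\alpha_iB$, then for all $G\in V$,
\begin{equation}\label{res}
R_i(G):=\Res(G,A-\alpha_iB)=\pm c_i^n\,N_{E_i/k_i}G(\omega).
\end{equation}
Choose $S\supset S_1\cup\{v_0,v_1\}$ as in Section 2, so large that the $c_i$ are $S$-units and the $S$-class groups of the $M_i$ are trivial. Let $\cV\subset V_S$ be the open set of families $(G_v')$ such that:
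\begin{itemize}
\item $(G_v')_{v\in S_1}\in\cV_1$;
\item at split $v\in S\setminus S_1$, the $R_i(G_v')$ are invertible;
\item at non-split $v\in S\setminus S_1$, the polynomial $G_v'$ is integral and the $R_i(G_v')$ are units.
\end{itemize}

\smallskip
\emph{Step 4. Three properties of $\cV$.}

(A) \emph{Every point $(G_v')$ of $\cV$ lies in $\cV_b$ for some $S$-unit $b$.}

Let $y$ be the id\`ele of $E_i$ with components $G_v'(\omega)$ above $S$ and $1$ elsewhere. Let $\chi\in\Gal(L/k_i)^\vee$. By (\ref{res}) and reciprocity for the $S$-unit $\pm c_i^n$, the value of $\chi$ on the Artin symbol of $y$ is $\sum_{v\in S}\inv(\chi,R_i(G_v'))$. The sum over $S_1$ is zero by (1). Each remaining term is zero, because $v$ is split, or else $\chi$ is unramified and $R_i$ is a unit.

By class field theory, $y=b_i\Nm(\zeta)$ with $b_i\in E_i^\times$ and $\zeta$ an id\`ele of $M_i$. As the $S$-class group is trivial, we may take $\zeta$ to be a unit outside $S$. Then $b=(b_i)$ is as required.

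(B) \emph{Let $G\in k[x]$ be irreducible with $\iota_HG\in\cV$. Suppose that at every non-split $v\notin S$, the polynomial $G$ is integral and $G(\omega)$ is a unit. Put $F=F_G$ and $t=A(\theta)/B(\theta)$. Then $X_t(\A_F)^{\Br}$ has a point lying in $\cU_v$ for all $v\in S_0$.}

By (1), we have $t\in U(F)$, and $X_t$ has local points above $S_1$, lying in the $\cU_v$, at which the invariants of each $\beta\in\cB$ add up to zero. Let $w$ be a place of $F$ above $v\notin S_1$. If $v$ is not split, all the $R_i(G)$ are units at $v$. So the reductions of the binary forms $G$ and $A-\alpha B$ have no common zero, for any conjugate $\alpha$ of an $\alpha_i$. Hence the reduction of $t$ at $w$ differs from that of $\alpha$. Whether or not $v$ is split, Lemma \ref{goodplaces}(ii) gives a point of $X_t(F_w)$ at which $\cB$ vanishes. We have constructed an adelic point orthogonal to $\cB$.

By (3), $k(t)=F$. By (2), the decomposition group of $t$ in $\Gal(U''/U')$ meets every conjugacy class, so it is the whole group (compare \cite{Ek}). By Lemma \ref{spec}, our adelic point is orthogonal to $\Br(X_t)$.

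(C) \emph{Let $(G_v')\in\Omega_S$ project into $\cV_1$ and be primitive at all $v\in S\setminus S_1$. Then $(G_v'\circ g)\in\cV$ for some $g\in SL_2(\oo_S)$, where $SL_2$ acts on $V$ as on binary forms.}

Let $v\in S\setminus S_1$ be non-split, with residue field $\F_q$. The reduction of $G_v'$ has at most $n$ zeros in $\P^1(\bar\F_q)$. Those of the conjugates of the $A-\alpha_iB$ have at most $mr\leq n$ zeros in all. Every orbit of $SL_2(\F_q)$ has at least $q>n^2$ points. So some element of this group moves the first set of zeros off the second. At a split place we need only avoid a proper Zariski closed subset of $SL_2$. Strong approximation for $SL_2$ off $v_0$ gives an element $g$ satisfying these conditions and close to $1$ at the places of $S_1$.

\smallskip
\emph{Step 5. Conclusion.}
Take $(G_v')$ and $g$ as in (C). Take $b$ as in (A) for the point $(G_v'\circ g)$. Let $\Psi$ be a test function supported in $\cV\cap\cV_b$. Choose $\mathcal J$ so small that the substitutions $x\mapsto x+j$, for $j\in\mathcal J$, map the support of $\Psi$ into $\cV$.

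Suppose that $G\in\cE$ and $\Psi(\iota_H(G\circ g))\neq0$. Then $G\circ g$ is not suitable. Otherwise (B) would apply to some $(G\circ g)(x+j)$, which defines the same field as $G$. The map $G\mapsto G\circ g$ is an automorphism of $V(\oo_S)$ which commutes with $\iota_H$. So Proposition \ref{analytic} shows that $\nu_S\leq(C/z)\mu_S$ on a neighbourhood of $(G_v')$.

Finally, the probability that $G_v'$ is not primitive at some $v\in S\setminus S_1$ is at most $[k:\Q]\sum_{p>z}p^{-2}$. Projecting to $\cV_1$, we obtain (\ref{claim}).
\end{proof}

The following corollary contains Theorem \ref{B}(b).

\begin{cor}\label{approx}
Let $(\xi_v)\in X(\A_k)^{\Br}$ and $n\geq 2r-1$. For $v$ in a finite set of places, fix a Galois-stable neighbourhood of $\xi_v$ in $X(\bar k_v)$. Then for almost all $F/k$ of degree $n$, there is $t\in U(F)$ such that $X_t(\A_F)^{\Br}$ has a point lying in these neighbourhoods.
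\end{cor}
\begin{proof}
Enlarge $S_0$ to contain the given places. For $v\in S_0$, move $\xi_v$ slightly into $X^0$. Apply Theorem \ref{fibration} with $m=1$. Every separable $G_v$ has a datum consisting of two constants and the point $\xi_v$. For these data the sum in the theorem is $n\sum_{v\in S_0}\inv\beta(\xi_v)=0$. So $\mu_{S_0}(\cG)=1$, and $\nu=0$.
\end{proof}

\begin{cor}\label{higher}
Let $X$ be a smooth, proper, geometrically integral $k$-variety with a morphism to $\P^d_k$. Suppose that the generic fibre is birational to a homogeneous space of a connected linear group with connected geometric stabilizers. If $X(\A_k)^{\Br}\neq\emptyset$, then for every large $n$ we have $X(F)\neq\emptyset$ for almost all $F/k$ of degree $n$.
\end{cor}
\begin{proof}
We may assume $X(k)=\emptyset$. Let $U\subset\P^d$ be a dense open set over which the morphism is smooth, with fibres birational to such spaces. For these fibres the Brauer-Manin obstruction is the only one (\cite{Bo}). So the case $d=1$ follows from Theorem \ref{B}(b).

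For $d\geq2$, take a pencil of hyperplanes whose axis meets $U$. Over $U$, the inverse image of each member is smooth and geometrically integral, and it is rationally connected by \cite{GHS}. For such a fibration, Harari's theorem (\cite[Th\'eor\`eme 4.2.1]{Ha}, with \cite{GHS}) says that the obstruction is the only one for the total space if this is so for the fibres over rational points. Hence the inverse image of some rational hyperplane has a smooth proper model with nonempty Brauer-Manin set. We conclude by induction on $d$.
\end{proof}

\section{Brauer-Manin properties over fields of large degree}

In this section we assume the hypothesis of Theorem \ref{B}(a). In the Severi-Brauer and torsor cases we shrink $U$ at the outset. We may thus suppose that the Severi-Brauer variety, or the torsor, extends over $U$, with every fibre birational to the corresponding fibre of $f$.

Fix $v\in S_0$. For a separable $G\in k_v[x]$, let $\Gamma(G)\subset\cB_0^\vee$ be the set of maps $\beta\mapsto\inv\beta(\xi)$ with $\xi\in X^0(F_G)$. Let $\Gamma_m(G)$ be the subset obtained from data of degree $\leq m$. Clearly $\Gamma(G_0G_1)=\Gamma(G_0)+\Gamma(G_1)$.

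\begin{prop}\label{local}
For every $\varepsilon>0$, the measure of the set of $G\in\Omega_v$ with $\Gamma_{\lfloor\varepsilon n\rfloor}(G)=\Gamma(G)$ tends to $1$ as $n\to\infty$.
\end{prop}

We need three lemmas. The last two are used only when $X(k_v)=\emptyset$.

\begin{lem}\label{glue}
If $G_0G_1$ is separable, then $\Gamma(G_0)+\Gamma_m(G_1)\subset\Gamma_{m+\deg G_0}(G_0G_1)$.
\end{lem}
\begin{proof}
Any point of $X^0(F_{G_0})$ belongs to a datum $(A_0,B_0,\xi_0)$ of degree $\leq\deg G_0$. Given a datum $(A_1,B_1,\xi_1)$ for $G_1$, put
$$(A,B)=(A_0,B_0)+sG_0\cdot(A_1,B_1)$$
with $s\in k_v$ large. At the roots of $G_0$ this pair equals $(A_0,B_0)$. At the roots of $G_1$ the point $(A:B)$ is close to $(A_1:B_1)$, so it lifts to a point close to $\xi_1$.
\end{proof}

For finite $v$, let $\pi$ be a uniformizer and $\F_q$ the residue field. Let $k^{(d)}\subset\bar k_v$ be the unramified extension of $k_v$ of degree $d$, and $\oo^{(d)}$ its ring of integers, with its Haar probability measure. Given a monic $h\in\oo_v[x]$, we call $\theta\in\oo^{(d)}$ \emph{$h$-generic} if $h(\theta)$ is a unit. This holds with probability tending to $1$ as $d\to\infty$.

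\begin{lem}\label{dich}
Let $c\in\Br(k^{(e)}(x))$. Suppose that no integral point at which $c$ is ramified has $h$ as a unit there. Let $d$ run over the multiples of $e$. Then one of the following holds.
\begin{enumerate}[(i)]
\item There is $\kappa\in\Q/\Z$ such that $\inv c(\theta)=\kappa d/e$ for all $d$ and all $h$-generic $\theta\in\oo^{(d)}$.
\item The mean of $\exp(2\pi\sqrt{-1}\inv c(\theta))$ over $\theta\in\oo^{(d)}$ tends to $0$ as $d\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
By Faddeev's sequence, $c=c_0+\sum_j\Cor(\chi_j,\tau_j-x)$. Here $c_0$ is constant and the $\tau_j$ are the ramification points in $\A^1$. If $g$ is the characteristic polynomial of $\theta$ over $k^{(e)}$, then
$$\inv c(\theta)=(\deg g)\inv c_0+\sum_j\inv(\chi_j,g(\tau_j)).$$
For non-integral $\tau_j$, write $g(\tau_j)=\tau_j^{\deg g}g^*(1/\tau_j)$, where $g^*$ is the reciprocal polynomial. The local symbols are continuous. So for $h$-generic $\theta$ we have $\inv c(\theta)=\kappa\deg g+\chi(g,g^*)$, where $\kappa$ is a constant and $\chi$ is a character of the finite group
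$$\big(\oo^{(e)}[x]/(\pi^l,h^l)\big)^\times\times\big\{u\in\oo^{(e)}[x]/(\pi^l,x^l):\ u(0)=1\big\}$$
for some $l$.

Outside an event of probability $o(1)$, the polynomial $g$ is a uniformly distributed monic lift of a uniformly distributed irreducible polynomial over $\F_{q^e}$. By Hayes' theorem \cite{Hay}, irreducible polynomials of large degree are equidistributed with respect to their residue modulo $h^l$ and their first $l$ coefficients. For large degree, these data for a random lift are uniform among the lifts of the data modulo $\pi$. So $(g,g^*)$ becomes equidistributed in the group above. We get (i) if $\chi=0$, and (ii) otherwise.
\end{proof}

\begin{lem}\label{large}
Suppose that we are in the Severi-Brauer or the torsor case, and that $X(k^{(\ell)})\neq\emptyset$ for infinitely many primes $\ell$. Given $s_0\geq1$ and $\delta>0$, there are $m_1$ and $d_0$ with the following property. Let $s\leq s_0$ and $d_1,\dots,d_s\geq d_0$, and let $\theta_i\in\oo^{(d_i)}$ be independent random elements. Then with probability at least $1-\delta$, there is $\psi\in k_v[x]$ of degree $\leq m_1$ such that $\psi(\theta_i)\in f(X^0(k^{(d_i)}))$ for all $i$.
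\end{lem}
\begin{proof}
There are an integer $N_0$ and finite subgroups $\cC_e\subset\Br(U\times_kk^{(e)})$, for $e\mid N_0$, with two properties. First, $\cC_e$ vanishes on $f(X^0(k^{(d)}))$ whenever $e\mid d$. Second, if $e=\gcd(d,N_0)$, then every point of $U(k^{(d)})$ at which $\cC_e$ vanishes lifts to $X^0(k^{(d)})$.

In the Severi-Brauer case, take $N_0=1$ and the group generated by the Brauer class. For a torsor under a torus $T$, let $N_0$ be the degree of the splitting field of $T$. Let $\cC_e$ consist of the cup products of the torsor with $H^1(k^{(e)},\widehat T)$. If $e=\gcd(d,N_0)$, the Galois groups of $k^{(e)}$ and $k^{(d)}$ act on $\widehat T$ through the same group. Hence $H^1(k^{(e)},\widehat T)=H^1(k^{(d)},\widehat T)$, and the second property is Tate-Nakayama duality.

Choose a prime $\ell$ larger than $r$, $N_0$ and all $\#\cC_e$, with $X(k^{(\ell)})\neq\emptyset$. The set $f(X^0(k^{(\ell)}))$ is open and not empty, so it contains a point $t_0\in k^{(\ell)}\setminus k_v$. Subtract from $t_0$ a nearest element of $k_v$, and divide by a power of $\pi$. After this affine change of coordinate over $k_v$, the point $t_0$ is integral and its residue has degree $\ell$.

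Let $h$ be a monic polynomial whose reduction has as roots exactly the reductions of the integral geometric points of $\P^1\setminus U$. As $\ell>r$, the point $t_0$ is $h$-generic. If $c\in\cC_e$ satisfies (i) of Lemma \ref{dich}, then $\kappa$ is killed by $\#\cC_e$. It is also killed by $\ell$, as we see by evaluating at $t_0\in k^{(e\ell)}$. So $c$ vanishes at all $h$-generic points. Let $\cC_e^0$ be the subgroup of these classes. If $\cC_e^0=\cC_e$ for all $e$, we may take $\psi=x$.

Otherwise fix a large integer $J$, and then a large multiple $d'$ of $N_0$. Each $c\in\cC_e\setminus\cC_e^0$ satisfies (ii). So it takes different values at two $h$-generic points $t_c,t_c'\in\oo^{(d')}$. For each such $c$ and each $j\leq J$, choose $u_{j,c},u_{j,c}'\in\oo^{(d')}$. We choose all these elements with residues of degree $d'$, pairwise non-conjugate over $\F_q$. By the Chinese remainder theorem there are $\psi_1,\dots,\psi_J\in\oo_v[x]$ with
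$$\psi_j(u_{j,c})=t_c,\qquad\psi_j(u_{j,c}')=t_c',\qquad
\psi_{j'}(u_{j,c})=\psi_{j'}(u_{j,c}')=t_c\quad(j'\neq j).$$
Let $j\neq j'$, $c\in\cC_e\setminus\cC_e^0$ and $c'\in\cC_e$. The class $\psi_j^*c+\psi_{j'}^*c'$ takes different values at $u_{j,c}$ and $u_{j,c}'$. Apply Lemma \ref{dich} to it, with a monic polynomial whose reduction is proportional to that of $h(\psi_j)h(\psi_{j'})$. Case (i) is excluded, so (ii) holds.

Now let $d\to\infty$ with $\gcd(d,N_0)=e$, and let $\theta\in\oo^{(d)}$ be random. By orthogonality of characters, $\cC_e$ vanishes at $\psi_j(\theta)$ with probability $\varpi_e+o(1)$, where $\varpi_e=\#\cC_e^0/\#\cC_e$. It vanishes at both $\psi_j(\theta)$ and $\psi_{j'}(\theta)$ with probability $\varpi_e^2+o(1)$.

Put $\varpi=\min_e\varpi_e$, which does not depend on $J$. The $\theta_i$ are independent. So the $J$ events ``$\psi_j(\theta_i)$ lifts for all $i$'' have probability at least $\varpi^{s_0}-o(1)$, and are asymptotically pairwise independent. By Chebyshev's inequality, they all fail with probability at most $1/(J\varpi^{s_0})+o(1)$. It remains to choose $J$, and then $d_0$, large enough.
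\end{proof}

\begin{proof}[The proof of Proposition \ref{local}]
Suppose first that $v$ is archimedean. Let $G_0$ be the product of the linear factors of $G$ over $k_v$ if $v$ is real, and let $G_0=1$ if $v$ is complex. Write $G=G_0G_1$. Then $\Gamma_0(G_1)=\Gamma(G_1)=\{0\}$. By the Erd\H os-Tur\'an inequality \cite{ET}, a real polynomial $\sum a_ix^i$ of degree $n$ has
$$O\Big(\sqrt{n\log\big(\textstyle\sum|a_i|/\sqrt{|a_0a_n|}\big)}\Big)$$
real roots. So $\deg G_0=O(\sqrt{n\log n})$ with probability tending to $1$, and Lemma \ref{glue} concludes.

Let $v$ be finite. We may divide $G$ by its content. Its reduction then defines a uniformly distributed effective divisor of degree $n$ on $\P^1_{\F_q}$. This divisor contains a given effective divisor of degree $d$ with probability at most $q^{-d}$, and the probability tends to $q^{-d}$ as $n\to\infty$.

Call a closed point of $\A^1_{\F_q}$ \emph{simple} if it occurs with multiplicity one. A simple point of degree $d$ gives a factor $k^{(d)}$ of $F_G$. There are between $q^d/2d$ and $q^d/d$ closed points of degree $d$ in $\A^1_{\F_q}$. We deduce the following facts.
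\begin{enumerate}[(1)]
\item The part of the divisor outside the simple points has bounded expected degree.
\item The expected number of simple points of degree $d$ is at most $1/d$.
\item If $\mathcal D$ is a set of positive integers with $\sum_{d\in\mathcal D}1/d=\infty$, then the number of simple points with degree in $\mathcal D$ tends to infinity in probability. Indeed, the multiplicities of any fixed finite set of points are asymptotically independent.
\end{enumerate}

Fix a small $\delta>0$. Write $G=G_0G_1$, where $G_1$ is the product of the monic factors attached to the simple points of degree $>\delta n$. There are fewer than $1/\delta$ of these. By (1) and (2), we have $\deg G_0\leq\varepsilon n/2$ with probability at least $1-2\delta/\varepsilon-o(1)$.

We call the set of values of $\cB_0$ on $X^0(k^{(d)})$ the \emph{type} of $d$. It is a subset of $\cB_0^\vee$, so there are finitely many types. Call a type \emph{frequent} if the sum of $1/d$ over the $d$ of this type diverges. By (2) and (3), with probability $1-o(1)$, every factor of $G_1$ has frequent type, and each frequent type occurs at least $\#\cB_0$ times among the simple factors of $G_0$.

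If $\mathcal T\subset\cB_0^\vee$ is not empty, a sum of $\#\cB_0$ copies of $\mathcal T$ is a coset of the subgroup generated by $\mathcal T-\mathcal T$. Therefore, on the event just described,
\begin{equation}\label{sat}
\Gamma(G)=\Gamma(G_0)+g\qquad\text{for every }g\in\Gamma(G_1).
\end{equation}

We claim that there is $m_1$, independent of $n$, such that with probability at least $1-\delta-o(1)$, either $\Gamma(G)=\emptyset$ or $\Gamma_{m_1}(G_1)\neq\emptyset$. If $X(k_v)\neq\emptyset$, take a constant datum. If the empty type is frequent, then $\Gamma(G)=\emptyset$ with probability $1-o(1)$.

In the remaining case, the hypotheses of Lemma \ref{large} hold, because the sum of the reciprocals of the primes diverges. Condition on the reduction of $G_0$ and on the degrees $d_i$ of the factors of $G_1$. By (1), we may assume that the reduction of $G_0$ has no point of degree $>\delta n$. Then the reductions of the factors of $G_1$ are uniformly distributed irreducible polynomials, subject only to being distinct. By Hensel's lemma, the factors themselves are independent uniform monic lifts. So, up to an error $o(1)$ in probability, they are the minimal polynomials of independent random elements of the $\oo^{(d_i)}$. Lemma \ref{large} proves the claim.

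By (\ref{sat}), the claim and Lemma \ref{glue}, we have $\Gamma(G)=\Gamma_{\lfloor\varepsilon n\rfloor}(G)$ with probability at least $1-2\delta/\varepsilon-\delta-o(1)$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{B}(a)]
Let $\cE$ be the set of irreducible $G$ of degree $n$ such that $X_F(\A_F)^{\Br}\neq\emptyset$ for $F=F_G$, but $F$ is not good. Let $\nu$ be a limit measure of $\cE$. Apply Theorem \ref{fibration} with $m=\lfloor n/2r\rfloor$ and $\cU_v=X^0(\bar k_v)$. It shows that $\nu_{S_0}$ vanishes on
$$\cG=\Big\{(G_v):\ 0\in\sum_{v\in S_0}\Gamma_m(G_v)\Big\}.$$
Let $\mathcal N$ be the open set of families $(G_v)$, separable of degree $n$, with $0\notin\sum_{v\in S_0}\Gamma(G_v)$. By Lemma \ref{goodplaces}(i) and the implicit function theorem, $\iota_HG\notin\mathcal N$ for $G\in\cE$. So $\nu_{S_0}(\mathcal N)=0$ too.

The upper density of $\cE$ is therefore at most $1-\mu_{S_0}(\cG\cup\mathcal N)$. The set $\cG\cup\mathcal N$ contains every family such that $\Gamma_m(G_v)=\Gamma(G_v)$ for all $v\in S_0$. By Proposition \ref{local}, its measure tends to $1$ as $n\to\infty$.
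\end{proof}

\begin{proof}[The proof of Theorem \ref{A}]
The statement does not depend on the smooth proper model. Let $U\subset\A^1_k$ be defined by $P(t)\neq0$, so that $r\leq\deg P+1$. Over $U$, equation (\ref{main}) is a torsor under the torus $T=R^1_{K/k}(\mathbb G_m)$. As in \cite{CHS}, its contracted product with a smooth equivariant compactification of $T$ is smooth and proper over $U$. By Hironaka's theorem, it extends to a model $X\to\P^1_k$ to which both parts of Theorem \ref{B} apply.

The fibres over $U$ are smooth compactifications of torsors under tori. For these, the Brauer-Manin obstruction to the Hasse principle is the only one, over every number field (\cite[\S8]{San}). Hence $X(F)\neq\emptyset$ whenever $F$ is good.
\end{proof}

\end{document}
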